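\documentclass[aps,showpacs,amsmath,amssymb]{revtex4}
\DeclareMathOperator{\arcoth}{arcoth}
\begin{document}
\title{Limits of contact thermoelectric cooling at arbitrary current and recombination}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We find how far a direct current can cool a planar structure with
non-degenerate electrons and holes. The current, the temperature drop, the
doping profile and the bulk and surface recombination are arbitrary. One
ordinary differential equation gives a lower bound on the temperature. For
matched bands this bound is exact up to an explicit value of $ZT$. A second
bound shows how the figure of merit is limited by pair generation. For the
reversed cooling that occurs without recombination, the best constant in this
bound is determined to within $0.3\%$.
\end{abstract}

\maketitle

\section{Introduction}

A current that crosses the contact of two conductors absorbs or releases heat
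there, because the Peltier coefficients of the two sides differ. We use units
with $k_B=e=1$. For non-degenerate electrons and holes these coefficients are
$\Pi_{n,p}=\mp Ta_{n,p}$, where
\begin{equation}
a_n=\lambda+\ln\frac{N_c}{n},\qquad a_p=\lambda+\ln\frac{N_v}{p},\qquad
\lambda=q+\frac52 .
\label{a}
\end{equation}
Here $n$ and $p$ are the concentrations, $N_{c,v}$ are the effective densities
of states, and $q\ge-3/2$ is the exponent in the energy dependence of the
momentum relaxation time, taken to be common to both bands. In the classical
theory a couple with figure of merit $Z$ lowers the temperature from $T_0$ to
$T_c$, with $T_0-T_c\le ZT_c^2/2$.\cite{ioffe}

Gurevich, Logvinov, Titov and Giraldo pointed out that this theory tacitly
assumes infinitely fast generation and recombination at the
junction.\cite{gltg} They argued qualitatively that cooling and heating are
interchanged when recombination is absent, and that the usual $Z$ then has to
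be revised. Calculations in the linear approximation later confirmed the change
of sign, both for the Peltier effect\cite{gvp} and for the thermoelectric
voltage.\cite{ps} Pipe, Ram and Shakouri showed that the Peltier coefficient of
a diode depends strongly on the bias, and optimized an idealized diode
cooler.\cite{pipe} These works concern particular structures.

Optimization over structures has been studied for graded materials in which the
carriers are in local equilibrium.\cite{bian,snyder,thiebaut,markov} The
closest result to ours is that of Thi\'ebaut \emph{et al.}, who found a local
criterion for the best profile and predicted a gain of up to $36\%$ for
semiconductors.\cite{thiebaut} Such treatments contain neither injection nor a
finite recombination rate.

The lowest temperature is reached at a large current, where the concentrations
can differ from their equilibrium values by many orders of magnitude. The
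following questions therefore remain:
\begin{itemize}
\item What is the lowest temperature over all doping profiles and all
recombination laws? Can non-equilibrium carriers outperform the best graded
couple?
\item What takes the place of $Z$ when the generation rate is finite?
\item How much cooling can the reversed effect give?
\end{itemize}
We address them without linearizing in the current or in the temperature drop.

\section{Mechanisms and limits of contact cooling}

Let us consider a slab $0<x<L$ with insulated sides, whose faces are held at
$T_0$ by metal electrodes. Let $T_c<T_0$ be the lowest temperature in it. The
gap $\epsilon_g>0$ is constant. The carriers and the lattice share one local
temperature, and the energy of a recombination event is released where the
event occurs. The slab may contain any number of junctions and need not be
symmetric.

To make non-degeneracy quantitative, we fix a number $a_*\ge\lambda$ and require
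$a_{n,p}\ge a_*$ in the working state. For $a_*=\lambda$ this means $n\le N_c$
and $p\le N_v$. Let $\sigma_*(T)$ be the highest conductivity that either band
can have at this ceiling. Our assumption on the conductivities is then
\begin{equation}
\nu_{n,p}\equiv\sigma_{n,p}/\sigma_*\le\exp(a_*-a_{n,p})\le1 .
\label{cap}
\end{equation}
We call the bands \emph{matched} if the first inequality is an equality for both
of them. With the lattice thermal conductivity $\kappa_L(T)$ we form
\begin{equation}
K(T)=\frac{\kappa_L}{\sigma_*T},\qquad Z_*T=\frac{a_*^2}{K+\lambda},\qquad
\ell(a)=\left[K\exp(a-a_*)+\lambda\right]^{1/2}.
\end{equation}
Thus $Z_*$ is the ordinary figure of merit at the ceiling. The functions
$\sigma_*(T)$ and $\kappa_L(T)$ are smooth, positive and otherwise arbitrary.

Three mechanisms control the cooling. First, the entropy flux per unit current,
$s$, can only grow along the slab, and the temperature can climb from $T_c$ only
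while the local thermoelectric power exceeds $s$. Second, this power depends on
how the current is shared between electrons and holes. The shares can be
favorable on both sides of the cold plane only if pairs are generated between
them. Third, electrons and holes may move in the same direction. The heat
carried per unit current is then unbounded, so no purely local estimate is
possible. We shall show that such a pair flow always ends at a colder plane than
the one where it starts. This leads to the following results.

\emph{A. The lowest temperature.} Define
\begin{equation}
m(s,T)=\inf\left\{\frac{[f\ell(a)+(1-f)\sqrt\lambda\,]^2}{\delta}+\delta\right\},
\label{m}
\end{equation}
where the infimum is over $0<f\le1$, $a\ge a_*$ and
$0<\delta\le fa-(1-f)a_*-s$. Let $T_{\min}$ be the infimum of the initial values
$\hat T(0)$ for which the solution of
\begin{equation}
\frac{d\hat T}{ds}=\frac{\hat T}{m(s,\hat T)}
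\label{ode}
\end{equation}
reaches $T_0$ at a finite $s\ge0$. Then every steady state of every structure
satisfies
\begin{equation}
T_c\ge T_{\min}.
\label{A}
\end{equation}
Suppose also that the bands are matched and that
\begin{equation}
Z_*T\le\lambda/a_*^2\qquad\text{for } T_{\min}<T\le T_0 .
\label{cond}
\end{equation}
For $a_*=\lambda=2$ this reads $Z_*T\le1/2$. In this range $m$ reduces, for
$s\ge0$, to
\begin{equation}
m_1(s,T)=\min_{a\ge a_*,\;a>s}\left[\frac{\ell(a)^2}{a-s}+a-s\right],
\label{m1}
\end{equation}
and $T_{\min}$ is exactly the infimum of $T_c$ over all structures and gaps.

\emph{B. Dependence on generation.} Let $R$ be the net recombination rate,
$G=\int\max(-R,0)\,dx$ the total generation inside the slab, and $J$ the
magnitude of the current density. Put
\begin{equation}
g=\min\left(1,\frac GJ\right),\qquad
{\cal C}=\int_{T_c}^{T_0}\frac{\kappa_L\,dT}{\sigma_*T^2}.
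\end{equation}
Introduce the strictly concave function
\begin{equation}
\Phi(z_1,z_2)=a_*(z_1-z_2)+h(z_1)-\frac{z_2^2}{2},\qquad
h(z)=\begin{cases}-z\ln z,& z\le1,\\ (1-z^2)/2,& z\ge1,\end{cases}
\end{equation}
and let $F(g)$ be its maximum over $z_{1,2}\ge0$ with $z_1-z_2\le g(z_1+z_2)$.
Then, for any value of $Z_*T$,
\begin{equation}
{\cal C}\le\max\{F(g),\exp(-1)\}\le\frac12+\frac{g^2a_*^2}{1+g^2}.
\label{B}
\end{equation}
For $g=1$ the constant $(1+a_*^2)/2$ cannot be lowered.

\emph{C. The reversed effect.} If $R\equiv0$, then
\begin{equation}
{\cal C}\le F(0)=\omega+\frac{\omega^2}{2}=0.3172\ldots,\qquad
\omega+\ln\omega=-1 ,
\label{C}
\end{equation}
whatever the values of $\epsilon_g$, $\lambda$ and $a_*$. There are
forward-biased diodes with $R\equiv0$ and ${\cal C}>0.3163$.

\section{Main equations}

Let $\mu_{n,p}$ be the Fermi quasilevels on the electron energy scale,
$\Delta=\mu_n-\mu_p$, $j_{n,p}$ the particle fluxes and $Q$ the heat flux. The
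standard non-isothermal drift-diffusion equations are\cite{wachutka}
\begin{gather}
j_n=-\sigma_n(\mu_n'+a_nT'),\qquad j_p=\sigma_p(\mu_p'-a_pT'),\label{flux}\\
Q=T(a_nj_n+a_pj_p)-\kappa T',\qquad
\kappa=\kappa_L+\lambda T(\sigma_n+\sigma_p),\label{heat}\\
j_n'=j_p'=-R,\qquad (Q+\mu_nj_n-\mu_pj_p)'=0 .\label{cons}
\end{gather}
The functions $T$ and $\mu_{n,p}$ are continuous. All quantities are smooth
between finitely many planes and have finite one-sided limits at them, with
$\sigma_{n,p}>0$. Surface recombination is a $\delta$-function term of $R$ at
such a plane. Of the recombination law we assume only that
\begin{equation}
R\Delta\ge0 .
\label{sign}
\end{equation}
This covers the Shockley--Read--Hall and Auger laws, as well as $R=0$ and
infinitely fast recombination ($\Delta=0$).

The electrodes are passive. If $\mu_M$ is the Fermi level of the metal at $x=L$,
then $j_n(\mu_n-\mu_M)\ge0$ and $j_p(\mu_M-\mu_p)\ge0$ there. The opposite
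inequalities hold at $x=0$. Ohmic and blocking contacts are special cases. The
Poisson equation will not be used in deriving the bounds, so they hold for any
doping and any Debye radius.

We orient the axis so that $J=j_n-j_p>0$, and define
\begin{equation}
f=\frac{j_n}{J},\quad s=\frac{Q}{JT},\quad \alpha=fa_n-(1-f)a_p,\quad
\rho=\frac{f^2}{\nu_n}+\frac{(1-f)^2}{\nu_p},\quad
\gamma=K+\lambda(\nu_n+\nu_p).
\end{equation}
Equations (\ref{flux})--(\ref{cons}) give the entropy balance
$T(Q/T)'=j_n^2/\sigma_n+j_p^2/\sigma_p+\kappa T'^2/T+R\Delta$. Let a dot denote
the derivative with respect to the coordinate $t$ defined by
$dt=J\,dx/(\sigma_*T)$. Then
\begin{equation}
\frac{\dot T}{T}=\frac\delta\gamma,\qquad \delta=\alpha-s,\qquad
\dot s=\rho+\frac{\delta^2}{\gamma}+\frac{\sigma_*R\Delta}{J^2}.
\label{exact}
\end{equation}
In particular $s$ never decreases, and
\begin{equation}
\frac{\dot T}{T}=\frac\delta\gamma,\qquad \delta\le\alpha-s,\qquad
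\dot s\ge\rho+\frac{\delta^2}{\gamma}.
\label{ineq}
\end{equation}
Where $f<0$, relations (\ref{ineq}) remain true if $\alpha$ and $\rho$ are
evaluated at $f=0$, since this raises $\alpha$ and lowers $\rho$.

Reflecting the slab and exchanging electrons with holes preserves $J$ and all
our assumptions. It sends $f$ to $1-f$ and $s$ to $-s$. We call the result the
mirror structure.

Finally, $a_n+a_p=2\lambda+(\epsilon_g-\Delta)/T$. By Eq.~(\ref{flux}), the
quantity
\begin{equation}
\Xi=\frac{\Delta-\epsilon_g}{T}+2\lambda\ln T=2\lambda(1+\ln T)-a_n-a_p
\label{Xi}
\end{equation}
obeys an equation that contains neither the electric field nor $T'$:
\begin{equation}
\dot\Xi=-\frac{f}{\nu_n}+\frac{1-f}{\nu_p}.
\label{dXi}
\end{equation}
We define the \emph{pair temperature} $\Theta(x)$ by
$\Xi=-\epsilon_g/\Theta+2\lambda\ln\Theta$. It is continuous and increases with
$\Xi$, and $\Theta-T$ has the sign of $\Delta$.

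\section{Derivation of the limits}

\subsection{Pair flow}

A \emph{pair-flow interval} $(x_1,x_2)$ is a maximal open interval on which both
one-sided limits of $f$ exceed unity. In it $j_n$ and $j_p$ are positive, so
$\Theta$ decreases strictly by Eq.~(\ref{dXi}).

At $x_1$ there are two possibilities. Either both species enter from the
electrode, or $f$ rises above unity, in which case $R<0$ at $x_1$ or arbitrarily
close to it. The contact condition or Eq.~(\ref{sign}) then gives
$\Delta(x_1)\le0$. In the same way $\Delta(x_2)\ge0$. Hence
\begin{equation}
T(x_1)\ge\Theta(x_1)>\Theta(x_2)\ge T(x_2).
\label{down}
\end{equation}
Across a whole pair-flow interval the temperature falls and $s$ grows.

Let $x_c$ be a plane where $T=T_c$. An interval that contains $x_c$ needs a
separate treatment, since only its right part takes part in the climb from $T_c$
toward $x=L$. Put $\Theta_c=\Theta(x_c)$. By Eq.~(\ref{down}),
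$T(x_1)>\Theta_c>T(x_2)\ge T_c$. Let $x_0$ be the last point of $(x_1,x_c)$
where $T=\Theta_c$. Let $x_3$ be the first point of $(x_c,x_2]$ where
$T=\Theta$, or $x_3=x_2$ if there is none. If $x_3<x_2$, then
$T(x_2)\le\Theta(x_2)<\Theta(x_3)=T(x_3)$. So in both cases
\begin{equation}
T(x_2)\le T(x_3).
\label{x3}
\end{equation}
On $(x_0,x_3)$ we have $T<\Theta_c$ and $T<\Theta$, and therefore $R\ge0$. There
we use the reduced flux
\begin{equation}
\tilde s=s+(f-1)\left[\Xi-2\lambda(1+\ln\Theta_c)\right]
=s-(f-1)\left[a_n+a_p+2\lambda\ln\frac{\Theta_c}{T}\right]\le s .
\end{equation}
From Eqs.~(\ref{exact}) and (\ref{dXi}), with $\dot f=-\sigma_*TR/J^2$, we obtain
\begin{gather}
\delta=a_n-\tilde s-2\lambda(f-1)\ln\frac{\Theta_c}{T},\label{dt}\\
\dot{\tilde s}=\frac{f}{\nu_n}+\frac{\delta^2}{\gamma}
+\frac{\sigma_*R}{J^2}\left[\epsilon_g+2\lambda T+2\lambda T\ln\frac{\Theta_c}{T}\right].
\end{gather}
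Thus on $(x_0,x_3)$ the function $\tilde s$ never decreases, and it satisfies
the unipolar ($f=1$) form of (\ref{ineq}). At $x_0+0$ we have $T=\Theta_c$ and
$\delta\le0$, so Eq.~(\ref{dt}) gives $\tilde s\ge a_n$. Consequently
\begin{equation}
\tilde s(x_c+0)\ge a_* .
\label{start}
\end{equation}

\subsection{Comparison principle}

Let $f_R$ be the supremum over $x>x_c$ of $f$ truncated to the range $[0,1]$.
Let $V(s,T)\ge0$ be continuous for $s\ge s_0$ and Lipschitz in $T$ on compact
sets. Suppose that (\ref{cap}) and (\ref{ineq}), with $0\le f\le f_R$ and
$s\ge s_0$, imply $\dot T\le V\dot s$. Suppose also that one of two cases holds:
\begin{itemize}
\item[(a)] $x_c$ lies in no pair-flow interval, and $s(x_c+0)\ge s_0$;
\item[(b)] $x_c$ lies in a pair-flow interval, and $s_0\le a_*$.
\end{itemize}
We claim that the solution of $d\hat T/ds=V(s,\hat T)$, $\hat T(s_0)=T_c$,
reaches $T_0$ at a finite $s$.

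Assume the contrary, so that $\hat T<T_0$ for all $s$. Let $\Lambda$ be a
Lipschitz constant of $V$ on the range of values that occur, and put
\begin{equation}
Y=\exp(-\Lambda s)\max\{T-\hat T(s),0\}.
\end{equation}
This function is non-decreasing in $T$ and non-increasing in $s$.

In case (a), $Y(x_c+0)=0$. Outside the pair-flow intervals, wherever $Y>0$,
\begin{equation}
\dot Y\le\exp(-\Lambda s)\,\dot s\left[V(s,T)-V(s,\hat T)-\Lambda(T-\hat T)\right]\le0 .
\label{Y}
\end{equation}
The jumps of $s$ do not raise $Y$. By Eq.~(\ref{down}), the net change of $Y$
over each pair-flow interval is not positive either. Since $Y$ is piecewise
Lipschitz, these contributions may be added even if there are infinitely many
intervals. Therefore $Y(L)=0$, that is, $T_0\le\hat T(s(L))$. This is a
contradiction.

In case (b), $f_R=1$. We first apply Eq.~(\ref{Y}) on $(x_c,x_3)$ with
$\tilde s$ in place of $s$, starting from Eq.~(\ref{start}). This gives
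$T(x_3)\le\hat T(\tilde s(x_3-0))\le\hat T(s(x_3-0))$. By Eq.~(\ref{x3}) and the
growth of $s$, we get $Y(x_2-0)=0$. From $x_2$ onward the argument of case (a)
applies, and the claim is proved.

\subsection{The lowest temperature}

For $0\le f\le1$, the Cauchy--Schwarz inequality and Eq.~(\ref{cap}) give
\begin{equation}
\sqrt{\gamma\rho}\ge f\sqrt{K/\nu_n+\lambda}+(1-f)\sqrt\lambda
\ge f\ell(a_n)+(1-f)\sqrt\lambda .
\end{equation}
If $s\ge0$ and $\dot T>0$, relations (\ref{ineq}) give
$0<\delta\le fa_n-(1-f)a_*-s$ and
$T\dot s/\dot T\ge\gamma\rho/\delta+\delta\ge m$. Hence $\dot T\le V\dot s$ with
$V=T/m$.

This $V$ has the required regularity. Since $\ell(a)$ is convex, the problem
(\ref{m}) is jointly convex in $(f,fa,\delta,s)$. So $m$ is a finite convex
function of $s$ on the real line, and is continuous. Moreover
$m\ge2\sqrt\lambda$, and a change of $T$ alters $\ln m$ by no more than it
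alters $\ln K$.

Because $s(x_c+0)\ge s(x_c-0)$, either the structure or its mirror has
$s(x_c+0)\ge0$. For that one the comparison principle applies with $s_0=0$. This
proves Eq.~(\ref{A}).

Let us now assume Eq.~(\ref{cond}) and show that $m=m_1$. The bracket in
Eq.~(\ref{m1}) is strictly convex in $a$. Let $\bar a$ be its minimizer,
$\bar\delta=\bar a-s$ and $r=\ell(\bar a)/\bar\delta$, so that
$m_1=(r^2+1)\bar\delta$. The derivative of the bracket at $\bar a$ is
\[
K\exp(\bar a-a_*)\frac{\bar\delta-1}{\bar\delta^2}+1-\frac{\lambda}{\bar\delta^2}.
\]
If it vanishes, then $\bar\delta\le\sqrt\lambda\le a_*$. Otherwise $\bar a=a_*$,
and again $\bar\delta\le a_*$. It follows that
$r\ge\ell(a_*)/a_*=(Z_*T)^{-1/2}\ge a_*/\sqrt\lambda\ge1$.

For any $X$ and $\delta>0$ we have $X^2/\delta+\delta\ge2rX-(r^2-1)\delta$.
Every value in Eq.~(\ref{m}) is therefore at least
\begin{equation}
f\left[2r\ell(a)-(r^2-1)(a-s)\right]
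+(1-f)\left[2r\sqrt\lambda+(r^2-1)(a_*+s)\right].
\end{equation}
The first bracket is convex in $a$. At $\bar a$ it has the same value and slope
as the bracket in Eq.~(\ref{m1}), so it is at least $m_1$ for all $a\ge a_*$.
The second bracket is at least $(r^2+1)a_*\ge m_1$. Hence $m\ge m_1$, and the
choice $f=1$ gives equality. Attainability is shown in Sec.~\ref{attain}.

\subsection{Dependence on generation}

For $0\le f\le1$ and $w>0$, write $z_1=fw$ and $z_2=(1-f)w$. Under
Eq.~(\ref{cap}), the quantity $\alpha-w\rho$ is largest for matched bands with
$\nu_n=\min(1,z_1)$ and $\nu_p=1$. Thus
\begin{equation}
\alpha-w\rho\le H(f,w)\equiv f[a_*+h'(z_1)]-(1-f)(a_*+z_2)
=\frac{\partial}{\partial w}\Phi\bigl(fw,(1-f)w\bigr),
\label{H}
\end{equation}
where the first term of $H$ is zero for $f=0$. The function $H$ decreases
strictly with $w$. Also $\partial H/\partial f=2a_*+(zh')'|_{z_1}+2z_2$, where
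$(zh')'$ equals $-\ln z-2$ for $z\le1$ and $-2z$ for $z\ge1$. So $H$ is
non-decreasing in $f$ as long as $z_1\le a_*$. Finally,
\begin{equation}
\Phi-wH=\frac{z_2^2}{2}+
\begin{cases}z_1,& z_1\le1,\\ (1+z_1^2)/2,& z_1\ge1,\end{cases}
\label{leg}
\end{equation}
which grows from zero to infinity with $w$.

For $f=f_R$, let $w_R$ be the value of $w$ at which (\ref{leg}) equals $F(g)$,
and put $s_R=H(f_R,w_R)$. The maximum of $\Phi$ over the whole quadrant is
$\Phi(a_*,0)=(1+a_*^2)/2\ge F(g)$. Therefore $f_Rw_R\le a_*$. For $s\ge s_R$
define $w(s)\le w_R$ by $H(f_R,w)=s$, with $w=0$ when there is no root. Then
$\alpha-s\le w(s)\rho$ for all $0\le f\le f_R$. Since $K\le\gamma$, relations
(\ref{ineq}) give $K\dot T/T\le w(s)\dot s$. We may thus use the comparison
principle with $V=w(s)T/K$. It yields ${\cal C}\le\int_{s_0}^\infty w\,ds$.

Suppose first that $x_c$ lies in no pair-flow interval of the structure or of
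its mirror. If $s(x_c+0)\ge s_R$, case (a) gives
\begin{equation}
{\cal C}\le\int_{s_R}^\infty w\,ds=\int_0^{w_R}[H(f_R,w)-s_R]\,dw=F(g).
\label{CF}
\end{equation}
Let $f_L$, $w_L$, $s_L$ be the same quantities for the mirror structure. Then
Eq.~(\ref{CF}) also follows if $-s(x_c-0)\ge s_L$. One of these two conditions
must hold if $s_R+s_L\le0$, which we now prove.

Since $f'=-R/J$, the function $f$ rises by at most $G/J$ from any point to any
later one. Hence $f_R+f_L-1\le g$. At the points $(z_1,z_2)$ that belong to
$(f_R,w_R)$ and $(f_L,w_L)$, the values of $\Phi$ are $F(g)+w_Rs_R$ and
$F(g)+w_Ls_L$. Put $b=w_Rw_L/(w_R+w_L)$ and average the two points with weights
$b/w_R$ and $b/w_L$. The result is $b\,(f_R+f_L,\,2-f_R-f_L)$, which lies in the
region that defines $F(g)$. Concavity gives $F(g)\ge F(g)+b(s_R+s_L)$, as
required.

Suppose next that $x_c$ lies in a pair-flow interval of the structure or of its
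mirror. We use case (b) with $f_R=1$, $s_0=a_*$ and $w(s)=\exp(a_*-s-1)$, which
solves $H(1,w)=s$. The result is ${\cal C}\le\exp(-1)$. This case cannot occur
for $R\equiv0$. Indeed, $f$ is then constant, the interval would be the whole
slab, and Eq.~(\ref{down}) would contradict $T(0)=T(L)$.

It remains to evaluate $F(g)$. By concavity the maximum lies on the ray
$z_{1,2}=(1\pm g)w/2$. Since $h(z)\le(1-z^2)/2$,
\begin{equation}
F(g)\le\frac12+\max_w\left[ga_*w-\frac{1+g^2}{4}w^2\right]
=\frac12+\frac{g^2a_*^2}{1+g^2},
\end{equation}
with equality when $g(1+g)a_*\ge1+g^2$. For $g=0$ the function to be maximized
is $-z\ln z-z^2/2$, and its maximum is at $z=\omega=0.27846\ldots$. This
completes the proof of Eqs.~(\ref{B}) and (\ref{C}).

\section{Structures that reach the limits}
\label{attain}

We take matched bands and a structure that coincides with its mirror. In the
right half, $t>0$, let $R=0$ and let $f$ be constant. At the center we put
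$s=0$. If $f>1/2$, pairs are generated there at the rate $(2f-1)J$, and we
impose $\Delta=0$. If $f=1/2$, the central value of $\Delta$ is free.

We may prescribe either $\nu_n(t)$ or $\nu_p(t)$. The other follows from
Eq.~(\ref{Xi}), and Eqs.~(\ref{exact}) and (\ref{dXi}) become an initial value
problem for $T$, $s$ and $\Xi$. Equation (\ref{flux}) then gives the
quasilevels, Eq.~(\ref{a}) gives the band edges, and the Poisson equation
\emph{defines} the doping. In this way we obtain exact steady states.

The prescribed profiles may be smoothed, and joined to $\nu_n=\nu_p$ at the
center through a thin layer. At fixed $\epsilon_g$ all derivatives of $T$, $s$
and $\Xi$ are bounded in this layer, so its effect vanishes with its thickness.
For $0\le f\le1$ the right electrode is passive whenever
$\mu_M\le\min(\mu_n,\mu_p)$.

\emph{The best couple.} Take $f=1$ and any central temperature between
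$T_{\min}$ and $T_0$. First omit $\nu_p$ from $\gamma$ and choose
$a_n=\bar a(s,T)$. Equations (\ref{exact}) reduce to $T\,ds/dT=m_1$. Under
Eq.~(\ref{cond}) this is Eq.~(\ref{ode}), so $T$ passes $T_0$ at a finite $s$.
This happens at a finite $t$, because $\dot s\ge1$.

Now keep the resulting $\nu_n(t)$ and restore the holes. Since $\Xi$ decreases,
Eq.~(\ref{Xi}) shows that $\nu_p\to0$ uniformly as $\epsilon_g\to\infty$. By
continuous dependence, $T$ still passes $T_0$ when the gap is wide enough, and
we place the electrode there. This completes the proof of result A.

In the remaining examples we multiply $\kappa_L$ by a large factor and adjust
the central temperature so that $T=T_0$ at the electrode $t=t_1$. In the limit
$T$ is uniform, $\dot s=\rho$, and
\begin{equation}
{\cal C}=\int_0^{t_1}(\alpha-s)\,dt=\int_0^{t_1}[\alpha-(t_1-t)\rho]\,dt,\qquad
\frac{d(\nu_n\nu_p)}{dt}=(1-f)\nu_n-f\nu_p .
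\label{low}
\end{equation}
Profiles in which $\nu_n$ vanishes at $t_1$ are cut off just before that point.
For $f=1$, a wide gap, $t_1=a_*$ and $\nu_n=\min(1,t_1-t)$, the integrand is
$H(1,t_1-t)$. Thus ${\cal C}\to\Phi(a_*,0)=(1+a_*^2)/2$, as stated in result B.

\emph{A diode without recombination.} Take $f=1/2$, $\nu_p=1$ and $t_1=2z$. The
right half is now of p-type and electrons are injected into it, so the junction
is biased forward. Equation (\ref{low}) is solved by
$\nu_n=1-\exp[(t-t_1)/2]$. Here $\alpha=-\frac12\ln\nu_n$ and
$\rho=\frac14(1+1/\nu_n)$, so that $\dot\alpha-\dot s=-1/2$. Hence
\begin{equation}
{\cal C}=-z\ln[1-\exp(-z)]-z^2=-z\ln[\exp(z)-1].
\end{equation}
At $z=0.276$ this equals $0.31634\ldots$, which completes result C. For a wide
gap the cutoff can be placed where $\Delta=0$, so ohmic electrodes suffice.

The abrupt, uniformly doped diode can also be solved at any injection level.
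Assume quasi-neutrality, a wide gap, and equal mobilities and densities of
states. Then $\nu_p-\nu_n=c$ is constant. For $y=(\nu_p+\nu_n)/c$,
Eq.~(\ref{low}) gives $\dot y=-1/(cy)$. Also $\alpha=\arcoth y$ and
$\rho=y/[c(y^2-1)]$, so $\dot\alpha-\dot s=\dot y$. As $y$ falls from $y_0$ at
the junction to unity at the electrode, we find
\begin{equation}
\frac{\cal C}{c}=\frac{y_0^2-1}{2}\,(\arcoth y_0-y_0)+\frac{y_0^3-1}{3}.
\label{abrupt}
\end{equation}
The maximum lies at $y_0=2\arcoth y_0\approx1.5434$ and equals
$(y_0^3+3y_0-4)/12\approx0.3589$. The ceiling (\ref{cap}) requires
$c\le2/(1+y_0)$. This diode therefore reaches ${\cal C}\approx0.282$, or $89\%$
of the bound (\ref{C}).

\emph{A graded gap.} The constancy of $\epsilon_g$ entered the bounds only
through the treatment of pair flow. So ${\cal C}\le F(g)$ also holds for an
arbitrary $\epsilon_g(x)$ in every state with $0\le f\le1$. In this class the
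constant $F(g)$ is the best possible for every $g$, provided $a_*\ge2\lambda$.

To see this, take $f=(1+g)/2$ and let $t_1$ be the value of $w$ at which $F(g)$
is attained. Prescribe both $\nu_p=1$ and $\nu_n=\min[1,f(t_1-t)]$. Equations
(\ref{H}) and the first of Eqs.~(\ref{low}) give ${\cal C}\to F(g)$. The
required gap is $\epsilon_g=\Delta+T(a_n+a_p-2\lambda)$, where $\Delta(0)=0$ and
$\dot\Delta=T(1-f-f/\nu_n)$ by Eq.~(\ref{flux}). It starts at no less than
$2(a_*-\lambda)T$. On the stretch with $\nu_n=1$, if there is one, it falls by
less than $gt_1T=2g^2a_*T/(1+g^2)\le a_*T$, and afterwards it does not fall. So
it stays positive.

\section{Further discussion and conclusions}

When $K\gg\lambda$ and the temperature drop is small, we may write
$T_0-T_c=Z_{\rm eff}T^2/2$, with $Z_{\rm eff}=2{\cal C}Z_*/a_*^2$. Equations
(\ref{B}) and (\ref{C}) then read
\begin{equation}
\frac{Z_{\rm eff}}{Z_*}\le\frac{2g^2}{1+g^2}+\frac1{a_*^2},\qquad
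\frac{Z_{\rm eff}}{Z_*}\le\frac{0.635}{a_*^2}\quad\text{if } R\equiv0 .
\label{Z}
\end{equation}
This gives the revision of $Z$ called for in Ref.~\onlinecite{gltg}, in the form
of a limit valid for all doping profiles and currents. The recombination law
enters through a single number, the part of the current that is supplied by
generation.

For strong generation the limit is that of a graded unipolar couple. Its value
at small $ZT$ agrees with earlier work. Putting formally $a_*=1$ and comparing
with the best uniform couple, which has $a_{n,p}=2$, we obtain the factor
$\exp(1)/2\approx1.36$, in agreement with Ref.~\onlinecite{thiebaut}. In the
unipolar case our variable $Ts$ is the thermoelectric potential of Snyder and
Ursell.\cite{su} What is new in result A is that it covers all non-equilibrium
bipolar states at a finite temperature drop. For matched bands and under
Eq.~(\ref{cond}), no use of injection, pair flow or additional junctions can
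outperform the graded couple.

Without recombination the linear theory is a poor guide. Consider a uniform
diode with $\nu_p=1$ and an equilibrium minority value $\nu_n=\nu_0\ll1$. Its
linear coefficients, inserted into the classical formula, give
${\cal C}=\alpha^2/2\rho\approx\frac12\nu_0\ln^2\nu_0$, which vanishes
exponentially with the gap. As Pipe \emph{et al.}\ recognized, the bias changes
these coefficients by orders of magnitude.\cite{pipe} Equation (\ref{abrupt})
gives the true optimum, which in ordinary units is
\begin{equation}
T_0-T_c\approx0.359\left(\frac{k_B}{e}\right)^2\frac{\sigma T^2}{\kappa_L},
\end{equation}
where $\sigma=c\sigma_*$ is the equilibrium conductivity of the doped regions.
The diode thus cools like an ordinary couple of the same conductivity whose
branches have thermoelectric powers of $\pm73~\mu$V/K. By Eq.~(\ref{C}), no
doping profile under the same ceiling can do much better. For $a_*=4$, for
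example, the limit without recombination is about 27 times smaller than the
limit with strong generation.

In conclusion, we have obtained limits of contact cooling that hold for every
planar non-degenerate structure, at any current and for any recombination law
that obeys Eq.~(\ref{sign}). The bound $T_{\min}$ remains valid for unmatched
bands and beyond Eq.~(\ref{cond}), but we have not shown it to be attained
there. Nor have we shown that $F(g)$ is attained with a constant gap when
$0<g<1$. Degenerate carriers, hot carriers, escaping recombination radiation and
non-planar cascades lie outside the model.

\begin{thebibliography}{99}
\bibitem{ioffe} A.~F. Ioffe, \emph{Semiconductor Thermoelements and
Thermoelectric Cooling} (Infosearch, London, 1957).
\bibitem{gltg} Yu.~G. Gurevich, G.~N. Logvinov, O.~Yu. Titov, and J. Giraldo,
\emph{New physical principles of contact thermoelectric cooling},
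arXiv:cond-mat/0202081.
\bibitem{gvp} Yu.~G. Gurevich and J.~E. Vel\'azquez-P\'erez, J. Appl. Phys.
\textbf{114}, 033704 (2013).
\bibitem{ps} A.~S. Petrov and D. Svintsov, \emph{Slow interband recombination
promotes an anomalous thermoelectric response of the p-n junctions},
arXiv:2412.05981.
\bibitem{pipe} K.~P. Pipe, R.~J. Ram, and A. Shakouri, Phys. Rev. B \textbf{66},
125316 (2002).
\bibitem{bian} Z. Bian, H. Wang, Q. Zhou, and A. Shakouri, Phys. Rev. B
\textbf{75}, 245208 (2007).
\bibitem{snyder} G.~J. Snyder, E.~S. Toberer, R. Khanna, and W. Seifert, Phys.
Rev. B \textbf{86}, 045202 (2012).
\bibitem{thiebaut} E. Thi\'ebaut, C. Goupil, F. Pesty, Y. D'Angelo, G. Guegan,
and P. Lecoeur, Phys. Rev. Applied \textbf{8}, 064003 (2017); arXiv:1801.05175.
\bibitem{markov} O.~I. Markov, Zh. Tekh. Fiz. \textbf{91}, 1722 (2021).
\bibitem{wachutka} G.~K. Wachutka, IEEE Trans. Comput.-Aided Design \textbf{9},
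1141 (1990).
\bibitem{su} G.~J. Snyder and T.~S. Ursell, Phys. Rev. Lett. \textbf{91}, 148301
(2003).
\end{thebibliography}

\end{document}
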